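\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\js}{\langle\sigma\rangle}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
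\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vacuum fields with a quasisymmetric flux surface]{Vacuum Magnetic Fields with an Exactly Quasisymmetric Flux Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flux surface is quasisymmetric if the field strength on it depends on a single combination of the Boozer angles. In 1991 Garren and Boozer argued, by counting equations, that a nonaxisymmetric toroidal equilibrium cannot have this property throughout a volume, but can have it exactly on one surface. This paper proves the second assertion. For every sufficiently large number of field periods, there is a solid torus in Euclidean space, with no continuous symmetry, that carries an analytic vacuum field whose boundary is exactly quasihelically symmetric and has irrational rotational transform. The solutions form infinite-dimensional families. They are obtained by bending a straight helical field at a resonance. The key step is to continue the boundary problem to complex poloidal angles, where it can be solved with no loss of derivatives and no small divisors.
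\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The field of a stellarator is produced mainly by external coils. To a first approximation it is a \emph{vacuum field},
\begin{equation}\label{eq:vacuum}
 \nabla\times B=0,\qquad \nabla\cdot B=0\quad\text{in }\Omega,\qquad B\cdot\hat n=0\quad\text{on }\partial\Omega,
\end{equation}
in a solid torus $\Omega\subset\R^3$. Invariant tori confine the field lines, but trapped particles generally drift across them. Boozer found that this drift is governed by $|B|$, written in the coordinates that now carry his name \cite{Boo81,Boo83}. If $|B|$ depends on only one linear combination of the two Boozer angles, then the averaged drift across the surface vanishes, as it does in a tokamak. This property is \emph{quasisymmetry}. It has guided stellarator design since \cite{NZ88}; see \cite{Hel14}.

Garren and Boozer \cite{GB91} studied quasisymmetry by expanding about the magnetic axis. The smooth near-axis coordinates that such an expansion presupposes were constructed by Burby, Duignan and Meiss \cite{BDM21}. The expansion suggests two conclusions. The first is that quasisymmetry in a volume is overdetermined and forces axisymmetry. The second is that quasisymmetry on \emph{one} flux surface can be achieved exactly, since the shape of that surface supplies one function of two variables to meet one condition.

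As far as we know, the second conclusion has not been proved. The count of equations was repeated in direct coordinates in \cite{JSL20}. The closest result is that of Plunk and Helander \cite{PH18}, who solved the single-surface problem to first order about the axisymmetric vacuum field, which has no rotational transform. Plunk \cite{Plu20} studied the corresponding perturbation of a tokamak. Sengupta, Paul, Weitzner and Bhattacharjee \cite{SPWB21} expanded about a quasisymmetric surface, without filling in the solid torus. Numerical optimization reaches very small errors, on a surface \cite{NPHB22} and in a volume \cite{LP22}. Toroidal fields with quasisymmetry have also been constructed by giving up scalar-pressure force balance, either entirely \cite{SQPD21} or up to a small force \cite{CDG21}.

Recent work has settled several neighboring questions. Nonsymmetric equilibria with nested flux surfaces exist, with pressure \cite{GLT26,Lan26} and in vacuum \cite{SBK26,Lop26}, but these constructions do not give quasisymmetry. Every positive analytic field strength can be realized in Boozer coordinates, but only locally and without force balance \cite{BDKM26}. In the direction of the first conclusion of Garren and Boozer, \cite{DZW26} proves rigidity near a circular axis.

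The aim of this paper is to prove the second conclusion, for vacuum fields. The result is stated in \S\ref{sec:summary}. In \S\ref{sec:boundary} we reduce it to equations for the boundary. We study their helically symmetric solutions in \S\ref{sec:helical}, invert the linearization at high frequencies in \S\ref{sec:high}, and close the torus in \S\ref{sec:closing}.

\section{Summary of the Main Results}\label{sec:summary}

\begin{definition}
Let $B$ be a nowhere vanishing solution of \eqref{eq:vacuum}. A poloidal angle $\vartheta$ and a toroidal angle $\zeta$ on $\partial\Omega$ are \emph{Boozer angles} if the pullback of $B^\flat$ to $\partial\Omega$ is a constant multiple of $d\zeta$, and the field lines satisfy $d\vartheta/d\zeta=\iota$ for a constant $\iota$, the rotational transform. The boundary is \emph{quasihelically symmetric} if $|B|$ is a function of $\vartheta-N\zeta$ on $\partial\Omega$, for an integer $N\ne0$.
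\end{definition}

Throughout, $\nu=-0.7877\ldots$ is the negative real root of $\sm(\nu^2)=0$, where
\begin{equation}\label{eq:m}
 \sm(x)=576x^4+88x^3-136x^2-63x-15 .
\end{equation}

\begin{thm}\label{thm:main}
For every sufficiently large integer $N$ there is a solid torus $\Omega\subset\R^3$ with real analytic boundary, invariant under a rotation through $2\pi/N$, and a nowhere vanishing vacuum field $B$ in $\Omega$, analytic up to the boundary, such that:
\begin{enumerate}
\item $\partial\Omega$ has analytic Boozer angles $(\vartheta,\zeta)$, with the irrational rotational transform $\iota=N(1+\nu)$;
\item on $\partial\Omega$, $|B|$ is a nonconstant function of $\vartheta-N\zeta$;
\item $\Omega$ is not invariant under any one-parameter group of Euclidean motions.
\end{enumerate}
\end{thm}

The solutions are not isolated. The field strength on $\partial\Omega$ is described by a periodic profile $f$, and all harmonics of $f$ of order at least four can be prescribed freely in a ball of analytic functions; see \S\ref{sec:closing}.

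By (2), $|B|$ is the same function of arc length on every boundary field line, up to a shift. This gives the property that matters for confinement.

\begin{corollary}
On the boundary of these domains, the bounce action $\oint v_\parallel\,dl$ of every trapped guiding center is independent of the field line. Its bounce-averaged drift across $\partial\Omega$ therefore vanishes.
\end{corollary}

We now describe the proof informally. A straight field with helical symmetry is quasisymmetric. We try to bend it into a large ring while keeping the boundary quasisymmetric. There are three difficulties.

The first is that the linearized problem is not elliptic. For poloidal wave number $m>0$, it contains a factor of the form $D^2+m\mathcal K$. Here $D$ is the derivative along the field, and the real and imaginary parts of $\mathcal K$ come from the normal and geodesic curvatures of the field lines. This factor is degenerate where $\mathcal K$ is positive, and the maximum principle for $|B|^2$ forces that to happen. We therefore work with functions that extend far into the complex $\theta$-plane. For a tube whose cross section is a rotating ellipse, $\mathcal K$ is close to a negative constant there.

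The second is a remaining factor that acts as a transport operator along the field lines, and so has small divisors. Its spectrum is displaced by a number $\hh$. We deform the helical solution so that $\hh$ is not real, which removes the small divisors.

The third is that a magnetic tube is under tension and resists bending. This gives one complex solvability condition, $T=0$. It holds when the bending is in resonance with a deformation of the cross section, and that is what selects $\nu$. We need to know that no other mode is resonant and that two couplings do not vanish. These facts are proved by exact arithmetic in Appendix~\ref{app}.

\section{Quasisymmetry as a Boundary Problem}\label{sec:boundary}

\subsection{The equations}
Write the cylindrical radius, azimuth and height as $N+\varepsilon X$, $Z/N$ and $\varepsilon Y$. The Euclidean metric becomes
\[
 \eta\,(dX^2+dY^2)+h^2dZ^2,\qquad \eta=\varepsilon^2,\quad h=1+\eta\kappa X,\quad \kappa=\frac1{\varepsilon N}.
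\]
We take $Z$ modulo $2\pi$ and treat $\kappa$ as a real parameter; $\kappa=0$ is a straight cylinder. The unknown is a pair $x=(W,\varphi)$ of functions of $(\theta,t)\in\T^2$, with $W$ complex and $\varphi$ real. It defines the torus
\[
 X+iY=w=e^{it}W(\theta,t),\qquad Z=t+\eta\varphi(\theta,t).
\]
Let $D=\partial_t+\nu\partial_\theta$, and let $V$ and $x_\theta$ be the tangent fields that correspond to $D$ and $\partial_\theta$. The field $V$ will be the boundary value of $B$. This Lagrangian description is borrowed from the theory of water waves \cite{Wu99}.

In the orthonormal coordinate frame,
\[
 V=h^{-1}e_Z+\varepsilon(u_1e_X+u_2e_Y)+\eta u_3e_Z,\quad u_1+iu_2=Dw,\quad u_3=hD\varphi+\kappa X(1+h^{-1}).
\]
Let $B$ be the extension of $V$ to the solid torus that is annihilated by the vector Laplacian, and define $u$ inside by the same decomposition. The field $h^{-1}e_Z$ has no curl or divergence, so
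\begin{gather}
 \bigl(\partial_X^2+\partial_Y^2+\eta\kappa h^{-1}\partial_X+\eta h^{-2}\nabla_Z^2\bigr)u=0,\label{eq:lap}\\
 \nabla\cdot B=\Div u:=\partial_Xu_1+\partial_Yu_2+\eta h^{-1}(\kappa u_1+\partial_Zu_3),\notag
\end{gather}
where $\nabla_Zu=\partial_Zu+\kappa(-\eta u_3,0,u_1)$.

Given a real \emph{profile} $f(\theta)$ of mean zero, put
\begin{align*}
 \omega_\theta&=\eta^{-1}V\cdot x_\theta-2f/\nu=\re(Dw\,\bar w_\theta)+h^2(1+\eta D\varphi)\varphi_\theta-2f/\nu,\\
 \omega_D&=(|V|^2-1)/(2\eta)-f .
\end{align*}
With $\langle\cdot\rangle$ denoting the mean over $\T^2$, our equations are $F=(F_1,F_2,F_3)=0$, where
\begin{equation}\label{eq:F}
\begin{split}
 F_1&=\partial_\theta\omega_\theta+D\omega_D+\langle\omega_\theta\rangle,\\
 F_2&=D\omega_\theta-\partial_\theta\omega_D,\\
 F_3&=\Div u|_{\T^2}-\langle \Div u|_{\T^2}\rangle .
\end{split}
\end{equation}
The derivatives of $|V|^2$ cancel in $F_2$, leaving $\eta^{-1}(\nabla_VV)\cdot x_\theta-f'$. Explicitly,
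\begin{equation}\label{eq:F2}
 F_2=\re(D^2w\,\bar w_\theta)-\kappa h(1+\eta D\varphi)^2X_\theta+\varphi_\theta D\bigl(h^2(1+\eta D\varphi)\bigr)-f'.
\end{equation}
All these expressions remain meaningful at $\eta=0$.

\begin{lemma}\label{lem:reduce}
Let $\kappa=1/(\varepsilon N)$. Suppose that $F=0$, that $x$ bounds an embedded solid torus $\Omega$ whose meridians are the $\theta$-circles, and that $V\ne0$. Then $B$ satisfies \eqref{eq:vacuum}. On $\partial\Omega$ we have $|B|^2=G_0+2\eta f(\theta)$ for a constant $G_0$. If $I'=f$, the angles
\[
 \zeta=\frac1N\Bigl(t+\frac{2\eta I(\theta)}{\nu G_0}\Bigr),\qquad \vartheta=\theta+\frac{2\eta I(\theta)}{G_0}+N\zeta
\]
satisfy $B^\flat=NG_0\,d\zeta$ and $d\vartheta/d\zeta=N(1+\nu)$.
\end{lemma}

\begin{proof}
In Fourier series, $F_1=F_2=0$ says that $\omega_\theta=0$ and that $\omega_D$ is constant. Hence $|V|^2=G_0+2\eta f$, and the pullback of $V^\flat$ is $G_0\,dt+(2\eta/\nu)f\,d\theta$. This form is closed and has zero meridional period. The statements about the angles follow.

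The harmonic function $\nabla\cdot B$ is constant on $\partial\Omega$, hence in $\Omega$. It vanishes because $V$ is tangent. Then $J=\nabla\times B$ has neither curl nor divergence. It is tangent to $\partial\Omega$, because the pullback of $V^\flat$ is closed, and it has zero flux through a meridional disc. Cutting $\Omega$ along that disc and integrating by parts gives $\int|J|^2=0$.
\end{proof}

\subsection{Function spaces}
Let $\cZ_{n,m}(z,\bar z)$, for $|m|\le n$ and $n-m$ even, be the Zernike polynomial of degree $n$ on the unit disc $\mathbb D$ that equals $e^{im\theta}$ on the circle. It is zero for other indices. We use two known facts. First, $\cZ_{n_1,m_1}\cZ_{n_2,m_2}$ is a convex combination of the $\cZ_{n,m_1+m_2}$ with $n\le n_1+n_2$ \cite{Koo78}; Arioli and Koch \cite{AK19} used this to build Banach algebras on the disc. Second, by \cite{Jan14},
\begin{equation}\label{eq:zern}
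 \partial_z\cZ_{n,m}=\sum_{j\ge0}(n-2j)\cZ_{n-1-2j,m-1},\qquad
 \partial_{\bar z}\cZ_{n,m}=\sum_{j\ge0}(n-2j)\cZ_{n-1-2j,m+1}.
\end{equation}

Expand functions on $\mathbb D\times\T$ as $u=\sum u_{n,m,k}\cZ_{n,m}e^{ikt}$. On $\T^2$ use Fourier series, with the convention $n=|m|$. The part $u_k$ proportional to $e^{ikt}$ is \emph{sector} $k$. Put $\jx=1+n+|k|$ and $\js=1+|k+\nu m|$. Fix a large $\rho\ge e^4$. For a Sobolev index $r$ and a weight $\varpi(n,m,k)$, define
\[
 \|u\|=\|u\|_\R+\|u\|_\C,\qquad \|u\|_\R=\sum_ke^{|k|}\|u_k\|_{H^r},\qquad \|u\|_\C=\sum_{n,m,k}\rho^n\varpi\,|u_{n,m,k}| .
\]
Call the resulting spaces $E(r,\varpi)$ on $\T^2$ and $\hat E(r,\varpi)$ on $\mathbb D\times\T$. We need
\begin{gather*}
 \cX=E(6,\jx^6),\qquad \cV=E(5,\jx^6/\js),\\
 \cY_1=E(4,\jx^4),\qquad \cY_2=E\bigl(4,\jx^6/(\jx+\js^2)\bigr),\qquad \cY_3=E(4,\jx^5/\js),\\
 \hat\cX=\hat E(\tfrac{13}2,\jx^6),\qquad \hat\cV=\hat E(\tfrac{11}2,\jx^6/\js),\qquad \hat\cY=\hat E(\tfrac72,\jx^4/\js).
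\end{gather*}
Each weight is nondecreasing in $n$ and is at least a multiple of $\jx^2$. Each also satisfies $\varpi(\xi_1+\xi_2)\le C\langle\xi_2\rangle^2\varpi(\xi_1)$ when $\langle\xi_2\rangle\le\langle\xi_1\rangle$. So all these spaces are Banach algebras, up to equivalent norms. By \eqref{eq:zern}, a derivative lowers $r$ by one and divides $\varpi$ by $\jx$. The trace lowers $r$ by $\frac12$ and keeps $\varpi$. On $\T^2$, the derivative $D$ only divides $\varpi$ by $\js$, so it maps $\cX$ to $\cV$. Functions in $\cX$ are real analytic.

The two norms control each other in complementary frequency ranges. Put $K=2\log\rho$. In sector $k$, for any weights of polynomial growth,
\begin{align}
 &\text{the terms with $n\le|k|/K$ contribute at most $Ce^{-|k|/4}\|u\|_\R$ to $\|u\|_\C$;}\label{eq:N1}\\
 &\text{on $\T^2$, those with $|m|\ge|k|/2$ contribute at most $Ce^{-|k|/4}\|u\|_\C$ to $\|u\|_\R$.}\label{eq:N2}
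\end{align}
Indeed, $\rho^n\le e^{|k|/2}$ in the first case, and $e^{|k|}\rho^{-|m|}\le e^{-|k|/2-|m|}$ in the second. In any one sector, $\|\cdot\|_\C$ dominates $\|\cdot\|_\R$, with a constant depending on $k$.

Extend $e^{im\theta+ikt}$ to the interior by $\cZ_{|m|,m}e^{ikt}$, multiplied by $|z|^{2\lfloor|k|/4K\rfloor}$ when $|m|<|k|/2K$. One plus the degree of this monomial is comparable to $\jx$, so the extension gains half a Sobolev derivative. Together with \eqref{eq:N1}, this shows that it is a bounded map $u\mapsto u^\sharp$ from $\cX$ to $\hat\cX$. We pull \eqref{eq:lap} back to $\mathbb D\times\T$ by $(e^{it}W^\sharp,\,t+\eta\varphi^\sharp)$.

\subsection{The Dirichlet problem}
Call $x$ \emph{helical} if it does not depend on $t$. Put
\[
 \lambda_\pm=1\pm\nu,\qquad q=\lambda_+/\lambda_-,\qquad \mu=\sqrt q=0.3445\ldots,\qquad \beta=\mu\lambda_- .
\]
On the boundary, $z=e^{i\theta}$, and we regard functions of $\theta$ as Laurent series in $z$. Our reference solution $x^0=(W^0,\varphi^0)$ will be the classical rotating ellipse, slightly displaced:
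\begin{equation}\label{eq:ellipse}
 W^0=c+z+\mu/z .
\end{equation}
Here $c>0$ is small and $\varphi^0$ is a trigonometric polynomial in $\theta$. The number $c$ is chosen before $\rho$. A helical $x$ is \emph{admissible} if it is sufficiently close to $x^0$ in the space $\cX$ formed with $2\rho$ in place of $\rho$.

For admissible $x$ and $\kappa=0$, the operator in \eqref{eq:lap} is scalar. Its pullback is $\cP=\cP_0+\eta\mathcal Q$, where $\cP_0$ is the pullback of $\partial_X^2+\partial_Y^2$ by $W^\sharp$ and $\mathcal Q$ has order two. The coefficients do not depend on $t$. Let $H_\eta$ be the solution operator of the Dirichlet problem for $\cP u=0$.

\begin{lemma}\label{lem:dirichlet}
Let $\rho$ be large. There is $\eta_0>0$ such that the following hold for admissible $x$.
\begin{enumerate}
\item In each sector, $(\cP,\mathrm{trace}):\hat\cV\to\hat\cY\times\cV$ is invertible for $0\le\eta\le\eta_0$. The operator $H_0$ is bounded in $\|\cdot\|_\C$ and Lipschitz in $x$, uniformly in $k$.
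\item For $0<\eta\le\eta_0$ the operator is invertible on the full spaces, and in sector $k$
\begin{equation}\label{eq:Hdiff}
 \|(H_\eta-H_0)\gamma\|_\C\le C\eta\|\gamma\|_\C+C_\eta e^{-|k|/4}\|\gamma\|_\R ,
\end{equation}
with $C$ independent of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $W^0$, the operator $\cP_0$ is a multiple of $(1+q)\partial_z\partial_{\bar z}-\mu(\partial_z^2+\partial_{\bar z}^2)$. First keep only the terms $j=0$ in \eqref{eq:zern}, and only the terms $n=|m|$ in the trace. The problem then decouples in $n$ and $k$. It prescribes $u_{n,\pm n}$ and
\[
 n(n-1)\bigl[(1+q)u_{n,m}-\mu u_{n,m+2}-\mu u_{n,m-2}\bigr],\qquad |m|\le n-2 .
\]
The characteristic roots of this difference equation are $\mu^{\pm1}$, so its Green's function is $O(\mu^{|m-m'|/2})$. The weight $\varpi$ of $\cV$ varies at most polynomially in $n$ and $m$, uniformly in $k$. The omitted terms lower the degree by at least two more, so their relative size is $O(\rho^{-2})$. For large $\rho$ a Neumann series therefore gives an inverse, with
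\begin{equation}\label{eq:P0}
 \|u\|_{\C,\varpi}\le C\bigl(\|\cP_0u\|_{\C,\varpi/(1+n)^2}+\|u|_{\T^2}\|_{\C,\varpi}\bigr)
\end{equation}
uniformly in $k$. With $\rho$ fixed, this persists for admissible $x$.

In a fixed sector, the terms of $\eta\mathcal Q$ that contain $\partial_t$ are compact and the others are small. So the problem is Fredholm of index zero for $\eta\le\eta_0$, where $\eta_0$ does not depend on $k$. It is injective by the maximum principle. This proves (1).

For $\eta>0$ the estimate in $\|\cdot\|_\R$ is the standard elliptic estimate on $\mathbb D\times\T$. Now substitute $\cP_0u=\cP u-\eta\mathcal Qu$ in \eqref{eq:P0}. For $n>|k|/K$ the weights $1+n$ and $\jx$ are comparable, and the other terms are covered by \eqref{eq:N1}. So $\eta\mathcal Qu$ contributes at most $C\eta\|u\|_\C+Ce^{-|k|/4}\|u\|_\R$. Absorbing the first term gives a bound for the inverse that is uniform in $k$. Finally, apply \eqref{eq:P0} to $(H_\eta-H_0)\gamma$, which has zero trace and is mapped by $\cP_0$ to $-\eta\mathcal QH_\eta\gamma$. This gives \eqref{eq:Hdiff}.
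\end{proof}

We restrict $x$ to the subspace $\cX_0$ of pairs in $\cX$ with
\begin{equation}\label{eq:gauge}
 \langle\varphi\rangle=0,\qquad \langle e^{it}W\rangle=0,\qquad \im\langle e^{-i\theta}W\rangle=0 .
\end{equation}
Let $\cY$ consist of the real triples in $\cY_1\times\cY_2\times\cY_3$ whose last two entries have mean zero.

For fixed $0<\eta\le\eta_0$, \emph{the map $F$ is analytic from $\cX_0$ to $\cY$, jointly in $f\in\cX$ and $\kappa$, near any admissible $x$ and $\kappa=0$.} For $F_1$ this follows from the algebra property. For $F_2$ use \eqref{eq:F2}, noting that first derivatives and $D^2$ both map $\cX$ to $\cY_2$. For $F_3$, the pullback of \eqref{eq:lap} is an analytic family of operators $\hat\cV\to\hat\cY$, and Lemma~\ref{lem:dirichlet} applies. In the same way, the restriction of $F$ to helical $x$ and $\kappa=0$ is analytic in $(x,f,\eta)$ near $\eta=0$.

At $\kappa=0$ the map $F$ commutes with translations of $t$. So its linearization $L$ at a helical solution splits into operators $L_k$, which act on the complexified variations
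\[
 (\delta W,\delta\overline W,\delta\varphi)=(a,b,d)(\theta)\,e^{ikt}.
\]
The derivative $\partial_\kappa F$ lies in the sectors $\pm1$. Since $\Div u=0$ at a solution, the usual formula for a shape derivative gives, up to the mean,
\begin{equation}\label{eq:shape}
 \delta F_3=\Div H_\eta\bigl(\delta(u|_{\T^2})-(\delta X\,\partial_X+\delta Y\,\partial_Y+\eta\,\delta\varphi\,\partial_Z)u\bigr)\big|_{\T^2}.
\end{equation}
By Lemma~\ref{lem:dirichlet}(1), each $L_k$ depends analytically on the solution and on $\eta\in[0,\eta_0]$.

\section{Helical Solutions and the Bending Resonance}\label{sec:helical}

\subsection{The thin limit}
Let $\eta=0$. Then $F_2$ and $F_3$ do not involve $\varphi$, while $F_1$ is $(\partial_\theta^2+D^2)\varphi$ plus terms in $W$. So the nonconstant modes of $F_1$ simply determine $\varphi$. Write
\[
 \Theta=-i\partial_\theta,\qquad S=k+\nu\Theta,\qquad S_0=\nu\Theta,
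\]
and let $\tW$ be the Laurent series of $\overline W$.

At a helical solution, the planar field $(u_1,u_2)$ has harmonic components and constant divergence. Hence its curl is constant too. The divergence vanishes because the total flux does. The curl vanishes because the circulation is $2\pi\langle F_1\rangle$. Thus
\[
 (1+S_0)W=G(\tW),\qquad (1-S_0)\tW=\tilde G(W),
\]
with $G$ and $\tilde G$ holomorphic inside the respective curves. Define
\[
 p=(1+S_0)^2W,\quad \tilde p=(1-S_0)^2\tW,\quad g=(1+S)a-G'(\tW)b,\quad \tilde g=(1-S)b-\tilde G'(W)a .
\]
Omitting the factor $e^{ikt}$, the linearization is
\begin{align}
 2i\,\delta F_2&=\cB:=(\Theta\tW)(S+1)^2a+(\Theta W)(S-1)^2b+p\,\Theta b+\tilde p\,\Theta a,\label{eq:B}\\
 -i\,\delta F_3&=\partial_WH_0g-\partial_{\tW}H_0\tilde g .\label{eq:C}
\end{align}
Curvature adds $\kappa\,\Theta W$ to $\cB$ in sector $1$, and does not affect $F_3$.

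The argument about divergence and curl also applies to variations. Moreover, $\oint F_2\,d\theta$ is the $t$-derivative of the circulation. So the equation $\delta F_3=0$, together with the $\theta$-mean of $\delta F_2=0$ (of $\delta F_1=0$ if $k=0$), is equivalent to
\begin{equation}\label{eq:K}
 g=\gamma(\tW),\qquad \tilde g=\tilde\gamma(W)\qquad\text{with $\gamma,\tilde\gamma$ holomorphic inside the curves.}
\end{equation}

\subsection{The rotating ellipse}
Since $\lambda_+=q\lambda_-$, the curve \eqref{eq:ellipse} is a solution with $G'=\tilde G'=\beta$. Its profile is
\[
 f^0=-c(1+\mu)\cos\theta-\mu(1+\nu^2)\cos2\theta,
\]
and
\[
 p=c+\lambda_+^2z+\mu\lambda_-^2/z,\qquad \tilde p=c+\mu\lambda_-^2z+\lambda_+^2/z .
\]
The holomorphic functions of $W^0$ are spanned by the constants and the Faber polynomials $z^n+\mu^nz^{-n}$. For $\tW^0$, replace $z$ by $1/z$.

Let $U_n=(a_+,b_+,a_-,b_-)$ be the coefficients of $z^{n}$ and $z^{-n}$ in $a$ and $b$. For $n\ge1$, \emph{block $n$} of the linearized problem consists of four equations: the conditions $g_+=\mu^ng_-$ and $\tilde g_-=\mu^n\tilde g_+$ from \eqref{eq:K}, the coefficient of $z^{n+1}$ in $\cB$, and the coefficient of $z^{-n-1}$ in $-\cB$. It reads
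\begin{equation}\label{eq:block}
 M_nU_n+c\,\Lambda_{n+1}U_{n+1}+M_n'U_{n+2}=0 .
\end{equation}
Here $\Lambda_nU=n\,(0,\,0,\,a_++b_+,\,a_-+b_-)$, the matrix $M_n'$ has entries only in its last two rows, and
\[
 M_n=\begin{pmatrix}
 \sigma+1&-\beta&\mu^n(\sigma'-1)&\mu^n\beta\\
 \mu^n\beta&\mu^n(\sigma-1)&-\beta&\sigma'+1\\
 \mu\sQ_n(\sigma)&\sP_n(\sigma)&0&0\\
 0&0&\sP_n(\sigma')&\mu\sQ_n(\sigma')
 \end{pmatrix},
\]
with
\[
 \sigma=\nu n+k,\quad \sigma'=\nu n-k,\quad \sP_n(\sigma)=(\sigma-1)^2+n\lambda_+^2,\quad \sQ_n(\sigma)=(\sigma+1)^2+n\lambda_-^2 .
\]
Neither $M_n$ nor $M_n'$ depends on $c$. Block $0$ consists of the coefficients of $z^{\pm1}$ in $\cB$. The constant terms $a_0,b_0$ enter only there, through
\begin{equation}\label{eq:block0}
 (k+1)^2a_0\,(\mu z-1/z)+(k-1)^2b_0\,(z-\mu/z).
\end{equation}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:arith}
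\begin{enumerate}
\item $M_n$ is invertible for all $n\ge1$ and $k\in\Z$, except for $(n,k)=(1,0)$ and $(3,\pm1)$.
\item For $k=1$, $M_3$ has rank three, and the third entry of its left null vector $\ell$ is nonzero. Let $v_3$ be its right null vector, $v_2=-M_2^{-1}\Lambda_3v_3$ and $v_1=-M_1^{-1}\Lambda_2v_2$. Then $(1,1,-\mu,-\mu)\,v_1\ne0$.
\end{enumerate}
\end{lemma}

Put $\ee=(0,e^{4i\theta+it},0)$, a vector in sector $1$ of the target space.

\begin{prop}\label{prop:ellipse}
Let $c>0$ be small and $\rho$ large. At $x^0$ and $\eta=0$, the operator $L_k$ is invertible for $k\ne\pm1$, and so is $(\delta x,T)\mapsto L_1\delta x-T\ee$. Moreover, $L_1\delta x+(\partial_\kappa F)_1=0$ has a solution, in which $a$ and $b$ have degree three.
\end{prop}

\begin{proof}
Ignore \eqref{eq:gauge} and the means for a moment. The operator \eqref{eq:B}--\eqref{eq:C} maps pairs of degree at most $n_0$ to pairs of degrees at most $n_0+1$ and $n_0-1$. Both spaces have dimension $4n_0+2$.

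Consider the quotient by these subspaces, for $n_0$ large compared with $k$. Note that
\[
 \partial_W(z^n+\mu^nz^{-n})=n(z^{n-1}+\mu z^{n-3}+\dots+\mu^{n-1}z^{1-n}).
\]
So the leading terms send $(a_+,b_+)$ to $\bigl(\nu^2n^2(\mu a_++b_+)z^{n+1},\ \nu n^2a_+z^{n-1}\bigr)$, and act symmetrically on $(a_-,b_-)$. The other terms have relative size $O(\rho^{-2})+o(1)$ as $n_0\to\infty$. The quotient map is therefore invertible. It follows that the operator has index zero, and that any preimage of a trigonometric polynomial is a trigonometric polynomial. Restoring \eqref{eq:gauge} and the means, $L_k$ has index zero for $k\ne\pm1$. The index of $L_1$ is $-1$, because \eqref{eq:gauge} requires $b_0=0$.

To prove injectivity, apply \eqref{eq:block} at the highest degree present. For $|k|\ge2$ use Lemma~\ref{lem:arith}(1) and \eqref{eq:block0}. For $k=0$, the kernel of $M_1$ is spanned by $(1,-\mu,\mu,-1)$, which is excluded by \eqref{eq:gauge}.

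Now let $k=1$, and suppose $L_1\delta x+\kappa(\partial_\kappa F)_1=T\ee$. Then $U_n=0$ for $n\ge4$, and applying $\ell$ to block $3$ gives $T=0$. So $U_3=sv_3$ for some $s$, and
\[
 U_2=sc\,v_2,\qquad U_1=s\bigl(c^2v_1-M_1^{-1}M_1'v_3\bigr).
\]
Block $0$ determines $a_0$ and $\kappa$. Eliminating $a_0$ gives
\[
 (1-q)\kappa=-s\bigl(c^3(1,1,-\mu,-\mu)v_1+c\,\kappa_1\bigr),
\]
with $\kappa_1$ independent of $c$. By Lemma~\ref{lem:arith}(2) the bracket is nonzero for small $c>0$. Thus $\kappa=0$ forces $\delta x=0$, and $\kappa=1$ is attained.
\end{proof}

Apply the implicit function theorem in sector $0$, with $2\rho$ in place of $\rho$. It gives admissible helical solutions $x(f,\eta)$, analytic in $(f,\eta)$ near $(f^0,0)$. Shrinking the neighborhood, $L_0$ remains invertible. The equation
\begin{equation}\label{eq:T}
 L_1\delta x+(\partial_\kappa F)_1=T(f,\eta)\,\ee
\end{equation}
defines an analytic complex function $T$, with $T(f^0,0)=0$.

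\emph{On this neighborhood, every $L_k$ with $|k|\ge2$ is Fredholm of index zero.} Indeed, as an operator on functions of $\theta$ it differs from the one for $k=0$ by terms of lower order, which are compact. For $k=0$, two conditions of \eqref{eq:gauge} balance the two removed means.

\subsection{Deforming the ellipse}
For $J\ge2$ and $y_1,y_2\in\C$, there is a unique variation $(a^\circ,b^\circ)$ of $x^0$ in sector $0$ that contains only $z^{\pm J}$ and has
\[
 g^\circ=y_1(\mu^Jz^J+z^{-J}),\qquad \tilde g^\circ=y_2(z^J+\mu^Jz^{-J}).
\]
This is because the determinant of the map $(a,b)\mapsto(g,\tilde g)$ on these modes is $\nu^2(1-J^2)$. The variation satisfies \eqref{eq:K}, and it is real when $(y_1,y_2)=(\bar y,y)$. It is then the derivative of $x(f,0)$ in a direction $f_{J,y}$. This direction is the trigonometric polynomial of degree at most $J+1$ and mean zero whose derivative is $\cB/2i$.

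\begin{lemma}\label{lem:dT}
At $(f^0,0)$, the real linear map $y\mapsto dT[f_{2,y}]$ is an isomorphism of $\C$. Also, $dT[f_{J,i}]=O(2^J)$ as $J\to\infty$.
\end{lemma}

\begin{proof}
The solution of \eqref{eq:T} at $\eta=0$ satisfies \eqref{eq:K} for every $f$. Differentiate in $f$, and denote the derivative by $(\dot a,\dot b)$. Since $G''=0$ at the ellipse,
\[
 (1+S)\dot a-\beta\dot b-(\gamma^\circ)'(\tW)\,b-\gamma'(\tW)\,b^\circ
\]
is holomorphic in $\tW$, and there is a symmetric condition for $\tilde g$. The derivative of \eqref{eq:B} contains the additional terms
\[
 (\Theta b^\circ)(S+1)^2a+(\Theta a^\circ)(S-1)^2b+(\Theta b)(S_0+1)^2a^\circ+(\Theta a)(S_0-1)^2b^\circ,
\]
and the curvature term contributes $\Theta a^\circ$. So $(\dot a,\dot b)$ satisfies \eqref{eq:block} with a forcing. In block $3$ there is also a nonzero multiple of $dT\cdot(0,0,1,0)$.

For general $J$, the forcing is polynomially bounded in $J$ and vanishes beyond block $J+2$. For large $n$, the leading terms found in the proof of Proposition~\ref{prop:ellipse} give $\|M_n^{-1}M_n'\|_\infty\le1+\mu+o(1)$ and $\|M_n^{-1}\Lambda_{n+1}\|_\infty=o(1)$. Solving downward to block $3$ gives the bound $O(2^J)$.

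For $J=2$, the part $U=(a_+,b_+,a_-,b_-)$ of degree $n$ forces block $n+1$ by
\begin{equation}\label{eq:Gamma}
 \Gamma_nU=\begin{pmatrix}
 -2\mu y_1(b_+-\mu^nb_-)-n\mu^{n-1}g_-(b^\circ_+-qb^\circ_-)\\
 -2\mu y_2(a_--\mu^na_+)-n\mu^{n-1}\tilde g_+(a^\circ_--qa^\circ_+)\\
 \mathsf r_n(\sigma)\,a_+b^\circ_++\mathsf s_n(\sigma)\,b_+a^\circ_+\\
 \mathsf r_n(\sigma')\,b_-a^\circ_-+\mathsf s_n(\sigma')\,a_-b^\circ_-
 \end{pmatrix},
\end{equation}
where $\mathsf r_n(\sigma)=2(\sigma+1)^2+n(2\nu-1)^2$ and $\mathsf s_n(\sigma)=2(\sigma-1)^2+n(2\nu+1)^2$. It otherwise affects only the blocks $n-1,n-3,\dots$. Solve block $4$ and apply $\ell$ to block $3$. This shows that $dT$ is a nonzero constant times
\begin{equation}\label{eq:alpha}
 \ell\,\bigl(\Gamma_2v_2-\Lambda_4M_4^{-1}\Gamma_3v_3\bigr)=:\alpha_1y_1+\alpha_2y_2 .
\end{equation}
The numbers $\alpha_1,\alpha_2$ are real, and Appendix~\ref{app} shows that $\alpha_1\ne\pm\alpha_2$. Hence $y\mapsto\alpha_1\bar y+\alpha_2y$ is invertible.
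\end{proof}

For the helical solution $x(f,0)$, define
\begin{equation}\label{eq:h}
 \hh(f)=\frac1{2\pi i}\oint_{|z|=\rho}G'(\tW)\,\frac{\tilde p}{p}\,\frac{dz}z,\qquad G'(\tW)=\frac{\Theta(1+S_0)W}{\Theta\tW}.
\end{equation}
The denominators have no zeros on $|z|=\rho$. At the ellipse, $\hh=\lambda_-^2/\lambda_+$ is real.

\begin{prop}\label{prop:arc}
There is an analytic arc $f_s$ through $f^0$, in a finite-dimensional space of trigonometric polynomials, such that $T(f_s,0)=0$ and $\im\hh(f_s)\ne0$ for all small $s\ne0$.
\end{prop}

\begin{proof}
For small $c$, the zeros of $p$ are a nonreal pair $z_0,\bar z_0$ with $|z_0|=\mu^{-3/2}>4$. Vary $f$ in the direction $f_{J,y}$, with $|y|=1$ and $J$ large. The coefficients of $z^J$ in $\delta\tilde p$ and $\delta p$ are $-\nu Jy$ and $-\beta y$, up to factors $1+O(1/J)$. Their terms in $z^{-J}$ do not contribute to \eqref{eq:h}. The variation of $G'$ is $\Theta g^\circ/\Theta\tW$, a Laurent polynomial whose coefficient of $z^j$, $j\ge0$, is at most $J\mu^j$ in modulus. It contributes $o(|z_0|^J)$. Taking residues,
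\[
 d\hh[f_{J,y}]=2\beta Jy\,\re(Az_0^J)+O(|z_0|^J),\qquad A=\frac{\beta\tilde p-\nu\Theta p}{(\Theta p)^2}\Big|_{z_0}.
\]
At $c=0$ the numerator of $A$ is $z_0\bigl(\beta\mu\lambda_-^2(1-q^3)-2\nu\lambda_+^2\bigr)$, which is nonzero because $\nu<0$. So $A\ne0$ for small $c$. As $z_0$ is not real, $|\im d\hh[f_{J,i}]|\ge|z_0|^J$ for infinitely many $J$.

By Lemma~\ref{lem:dT}, there is $y_J=O(2^J)$ with $dT[f_{J,i}+f_{2,y_J}]=0$. For a suitable large $J$, the derivative of $\im\hh$ in this direction is nonzero. Now solve $T(f^0+sf_{J,i}+f_{2,y},0)=0$ for $y=y(s)$.
\end{proof}

\section{Invertibility at High Frequencies}\label{sec:high}

\begin{prop}\label{prop:high}
Suppose $\im\hh(f)\ne0$. There is $\epsilon_1>0$ with the following property. If $\eta>0$ and $\|f_1-f\|+\eta<\epsilon_1$, in the norm formed with $2\rho$, then the linearization at $x(f_1,\eta)$ satisfies
\[
 \|\delta x\|\le C\|L_k\delta x\|
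\]
for all large $|k|$, with $C$ independent of $k$.
\end{prop}

\begin{proof}
Call a term \emph{negligible} if it is $o(1)\|\delta x\|$ as $|k|\to\infty$. Write $A\lesssim A'$ if $A\le CA'$ up to a negligible term, with $C$ independent of $k$.

\emph{Step 1: the thin limit.} Let $L^0$ be the linearization at $x(f,0)$, and put $\mathcal N=\|L^0\delta x\|_\C$. We show that $\|\delta x\|_\C\lesssim\mathcal N$. For a Laurent series $v$ and a weight $\alpha$, set
\[
 |v|_\alpha=\sum_{m\in\Z}\rho^m\jx^6\alpha\,|v_m| .
\]
For each weight used below, multiplication by a function holomorphic near $|z|=\rho$ is bounded in this norm, uniformly in $k$. Put $r=pb+\tilde pa$. By \eqref{eq:N1}, the modes $m\le|k|/K$ are negligible in $a$, $b$, $g$, $r$, and in the traces of $\nabla H_0g$ and $\nabla H_0\tilde g$. This is because these functions are controlled on the real circle by Sobolev norms of $\delta x$. On the remaining modes, $m$ is comparable to $\jx$.

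(i) On $|z|=\rho$ we have $\Theta W=z(1+r_1)$ and $p=\lambda_+^2z(1+r_2)$. The multipliers $r_1,r_2$ are as small as we wish if $\rho$ is large and $x$ is close to $x^0$. So the terms of \eqref{eq:B} that contain $b$ are a small perturbation of $z[(S-1)^2+\lambda_+^2\Theta]b$. For $m\ge1$ the symbol of the bracket is comparable to $\jx+\js^2$, with absolute constants. Therefore
\begin{equation}\label{eq:s1}
 |b|_1\lesssim|a|_1+\mathcal N .
\end{equation}

(ii) The modes of $r$ with $\js>|k|^{1/3}$ contribute $O(|k|^{-1/3})(|a|_1+|b|_1)$ to $|r|_{1/\js}$. For the other modes use \eqref{eq:B}. It gives $\Theta r=\cB+r_3$, where $|r_3|_{1/\js^2}\le C(|a|_1+|b|_1)$. On these modes $\js^2\le|k|^{-1/3}\jx$. So after division by $m$, the term $r_3$ is negligible and the term $\cB$ is bounded by $C\mathcal N$. Thus
\begin{equation}\label{eq:s2}
 |r|_{1/\js}\lesssim\mathcal N .
\end{equation}

(iii) We claim that $\partial_{\tW}H_0g$ and $\partial_{\tW}H_0\tilde g$ are negligible in these norms. Either one equals $\psi(\tW)$ on the unit circle, with $\psi$ holomorphic inside the curve. By Lemma~\ref{lem:dirichlet} it is also holomorphic in $\rho^{-1}<|z|<\rho$, and bounded there by $C\|\delta x\|_\C$. The map $\tW$ is close to $c+\mu z+1/z$. It is therefore injective on $\rho^{-1}\le|z|\le1$, and $|\tW|\ge0.9\rho$ on the inner circle. So $\psi$ continues to the disc of radius $0.9\rho$, with the same bound. But $|\tW|\le0.5\rho$ on $1\le|z|\le1.2\rho$. Hence the $m$th Laurent coefficient of $\psi(\tW)$ is at most $C(1.2\rho)^{-m}\|\delta x\|_\C$. Summing over $m>|k|/K$ proves the claim.

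Now $\Theta g=(\Theta W)\,\partial_WH_0g+(\Theta\tW)\,\partial_{\tW}H_0g$. Together with \eqref{eq:C} and the claim, this gives
\begin{equation}\label{eq:s3}
 |g|_{1/\js}\lesssim\mathcal N .
\end{equation}

(iv) Eliminate $b$ from the definitions of $g$ and $r$. On $|z|=\rho$,
\[
 \bigl(S+1+G'\tilde p/p\bigr)a=g+(G'/p)\,r .
\]
Let $j(z)$ solve $\nu\Theta j=G'\tilde p/p-\hh$ near that circle. Conjugation by $e^{j}$ turns the operator on the left into $S+1+\hh$. Its symbol is bounded below by a multiple of $\js$, because $\im\hh\ne0$. By \eqref{eq:s2} and \eqref{eq:s3}, $|a|_1\lesssim\mathcal N$. Then \eqref{eq:s1} gives $|b|_1\lesssim\mathcal N$.

Complex conjugation gives the same bounds for the negative modes. Finally, $F_1$ controls $d$, since $\partial_\theta^2+D^2$ has symbol comparable to $\jx^2$. This completes Step~1.

\emph{Step 2: positive $\eta$.} Let $L$ be the linearization at $x(f_1,\eta)$. The coefficients of $L$ differ from those of $L^0$ by $O(\epsilon_1)$, in the algebras formed with $\rho$ and any fixed polynomial weight. By \eqref{eq:shape} and Lemma~\ref{lem:dirichlet},
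\[
 \|(L-L^0)\delta x\|_\C\le C\epsilon_1\|\delta x\|_\C+C_\eta e^{-|k|/4}\|\delta x\|_\R .
\]
Here $C$ does not depend on $\eta$. For small $\epsilon_1$, Step~1 gives $\|\delta x\|_\C\lesssim\|L\delta x\|_\C$.

\emph{Step 3: the real norm.} Fix $\eta>0$. The Dirichlet-to-Neumann map is a classical pseudodifferential operator with principal symbol $|\xi|$, the length in the induced metric \cite[Ch.~7]{Tay11}. So $L$ is a classical system of order two on $\T^2$. Let $\mathbf v$ be the physical displacement, let $\xi=(m,k)$, and put $\sigma=k+\nu m$. Up to constant factors, the principal symbols of the three components are
\[
 (m^2+\sigma^2)\,\mathbf v\cdot V+m\sigma\,\mathbf v\cdot x_\theta,\qquad \sigma^2\,\mathbf v\cdot x_\theta,\qquad \sigma\bigl(|\xi|\,\mathbf v\cdot\hat n+i\,\xi^\sharp\cdot\mathbf v\bigr).
\]
The system is elliptic where $\sigma\ne0$, in particular on the cone $|m|\le|k|/2$. Let $\Pi$ project onto the modes outside this cone. A microlocal parametrix gives
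\[
 \|\delta x\|_{H^6}\le C_\eta\bigl(\|L\delta x\|_{H^4}+\|\Pi\,\delta x\|_{H^6}+\|\delta x\|_{H^5}\bigr).
\]
Multiply by $e^{|k|}$. The second term on the right is negligible by \eqref{eq:N2}, and the third gains a factor $|k|^{-1}$. So $\|\delta x\|_\R\lesssim\|L\delta x\|_\R$. Add this to Step~2 and absorb the negligible terms.
\end{proof}

\section{Closing the Torus}\label{sec:closing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the arc $f_s$ of Proposition~\ref{prop:arc}. For each $|k|\ge2$, the operators $L_k$ at $x(f_s,0)$ form an analytic Fredholm family of index zero, on an interval that does not depend on $k$. The family is invertible at $s=0$, hence for all but countably many $s$. Fix a small $s\ne0$ that is not exceptional for any $k$.

By Lemma~\ref{lem:dT}, we can solve $T(f_s+f_{2,y},\eta)=0$ for $y=y(\eta)$, analytically in $\eta$ and with $y(0)=0$. Along this second arc, again, every $L_k$ with $|k|\ge2$ is invertible for all but countably many $\eta$. Fix such an $\eta>0$, small enough for Proposition~\ref{prop:high} to apply. Let $f_*$ and $x_*$ be the resulting profile and helical solution.

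At $x_*$, the operators $L_k$ with $|k|\ge2$ are invertible, with uniformly bounded inverses. So is $L_0$, and so is the bordered operator in sector $1$. Sector $-1$ is its complex conjugate. Since our norms are sums over sectors,
\[
 (\delta x,\tau)\mapsto L\delta x-\re(\tau\ee)
\]
is an isomorphism from $\cX_0\times\C$ to $\cY$. By the implicit function theorem, the equation
\[
 F(x,f,\kappa)=\re(\tau\ee)
\]
has a unique solution $(x,\tau)$ near $(x_*,0)$, analytic in $(f,\kappa)$ near $(f_*,0)$.

At $\kappa=0$ the equation is equivariant under translations of $t$, which rotate $\tau$. By uniqueness $\tau(f,0)=0$. Hence $\tau=\kappa\tau_1(f,\kappa)$ with $\tau_1$ analytic, and $\tau_1(f,0)=2T(f,\eta)$ by \eqref{eq:T}. This function vanishes at $f_*$, and its derivative in the directions $f_{2,y}$ is an isomorphism onto $\C$. So for every $f$ near $f_*$ and every small $\kappa$, there is a small $y$ with $\tau_1(f+f_{2,y},\kappa)=0$. This gives a solution of $F=0$. The correction $f_{2,y}$ changes only the harmonics of order at most three.

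Now take $\kappa=1/(\varepsilon N)$ with $N$ large. The cross sections of the torus are close to the ellipses $e^{it}W^0$. As $t$ runs over $[0,2\pi N]$, we obtain an embedded analytic torus in $\R^3$, and Lemma~\ref{lem:reduce} applies. The field is analytic up to the boundary by elliptic regularity. The difference $B-h^{-1}e_Z$ has harmonic Cartesian components and is $O(\varepsilon)$ on $\partial\Omega$. By the maximum principle, $B$ has no zeros.

On a curve of constant $\vartheta$ we have $\theta\approx\theta_0-t$, so $w\approx e^{i\theta_0}+ce^{it}+\mu e^{2it-i\theta_0}$. This does not wind around the origin, since $c+\mu<1$. Thus $\vartheta$ is a standard poloidal angle, and $(\vartheta,\zeta)$ are Boozer angles. The number $\nu$ is irrational by Appendix~\ref{app}. Also, $\vartheta-N\zeta$ is a monotone function of $\theta$, and the profile is close to the nonconstant function $f^0$. This proves (1) and (2).

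A one-parameter group that preserves the bounded set $\Omega$ consists of rotations about a line. A solid torus has at most one such line. That line is preserved by the rotation through $2\pi/N$, so for $N\ge3$ it is the vertical axis. But the meridional sections of $\Omega$ are close to noncircular ellipses whose axes turn with the azimuth. This proves (3).
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that the count of equations made by Garren and Boozer for a single surface corresponds to true solutions. It also shows that the count leaves something out. Near the helical fields considered here, the torus closes only if a solvability condition holds.

The theorem has clear limits. The aspect ratio and the number of field periods are large, and we have not estimated them. Quasisymmetry holds on one surface only. We make no claim that the interior is foliated by flux surfaces. However, $\iota$ is algebraic and hence Diophantine. Herman's last geometric theorem \cite{FK09} states that a smooth Diophantine invariant circle of an area-preserving map is accumulated by invariant circles of positive total measure. So the quasisymmetric surface is not an isolated flux surface.

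Two existence questions seem the most pressing. One is whether an exactly quasi-axisymmetric surface, where $|B|$ depends on $\vartheta$ alone, exists in a vacuum field with nonzero transform. The other is whether a quasisymmetric surface can bound an equilibrium with nested surfaces and a pressure gradient. The first conclusion of Garren and Boozer, on quasisymmetry in a volume, is not addressed here.

\appendix
\section{Exact Arithmetic for the Resonance}\label{app}

\subsection{The determinants}
Eliminating with the last two rows of $M_n$ gives $\det M_n=\pm\Delta_n(k)$, where
\[
 \Delta_n(k)=\sC_n(\sigma)\sC_n(\sigma')-q^{n+1}\sE_n(\sigma)\sE_n(\sigma')
\]
and
\begin{align*}
 \sC_n&=(\sigma+1)\sP_n+\lambda_+\sQ_n=\sigma^3+\nu\sigma^2+(1+2\nu+n\lambda_+^2)\sigma+2+\nu+n\lambda_+(2-\nu+\nu^2),\\
 \sE_n&=(\sigma-1)\sQ_n-\lambda_-\sP_n=\sigma^3+\nu\sigma^2+(1-2\nu+n\lambda_-^2)\sigma-2+\nu-n\lambda_-(2+\nu+\nu^2).
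\end{align*}
Regard $\nu$ as an indeterminate. Then $\sE_n(\sigma;\nu)=-\sC_n(-\sigma;-\nu)$, so
\[
 \lambda_-^{n+1}\Delta_n(k)=R_{n,k}(\nu)-R_{n,k}(-\nu),\qquad R_{n,k}=(1-\nu)^{n+1}\sC_n(n\nu+k)\,\sC_n(n\nu-k).
\]
In particular,
\[
 R_{3,1}=3(1-\nu)^4(16\nu^3-4\nu^2+6\nu+1)(48\nu^3+60\nu^2+34\nu+13),
\]
and $\lambda_-^4\Delta_3(1)=-24\nu\,\sm(\nu^2)$. This is the origin of \eqref{eq:m}.

The polynomial $\sm$ is irreducible modulo $7$, where it equals $2(x^4+2x^3+2x^2+3)$. It has a negative root, so a root of $\sm$ is not a square in the field that it generates. Hence $\sm(\nu^2)$ is irreducible, of degree eight. If $\Delta_n(k)$ vanishes at our $\nu$, it therefore vanishes at every root of $\sm(\nu^2)$. It also vanishes at $\nu=2$ modulo $11$ and at $\nu=10$ modulo $19$, which are roots modulo those primes.

\begin{proof}[Proof of Lemma~\ref{lem:arith}(1)]
For $n=1$,
\[
 \lambda_-^2\Delta_1(k)=4\nu k^2\bigl[(k^2-4\nu^2)^2+4(1-\nu^2)(3+5\nu^2)\bigr],
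\]
which vanishes only for $k=0$.

For $n=3$, the two leading coefficients of $R_{3,k}$ do not depend on $k$. So $R_{3,k}-R_{3,1}$ has degree at most eight, and its odd part has degree at most seven. If $\Delta_3(k)=0$, that odd part vanishes identically. Evaluating at $\nu=\pm1$ gives $(4-k^2)(16-k^2)^2=675$, and so $k=\pm1$.

For $n\ge10$, use the root of $\sm(\nu^2)$ that lies within $10^{-3}$ of $-0.2658+0.4901i$. There $|q|<0.66$, and $|\sigma|,|\sigma'|>0.489n$ for all real $k$. At both $\sigma$ and $\sigma'$,
\begin{align*}
 |\sC_n/\sigma^3-1|&\le\frac{0.56}{|\sigma|}+\frac{1.1+0.79n}{|\sigma|^2}+\frac{1.9+2n}{|\sigma|^3}<0.7,\\
 |\sE_n/\sigma^3-1|&\le\frac{0.56}{|\sigma|}+\frac{1.9+1.85n}{|\sigma|^2}+\frac{2.4+2.2n}{|\sigma|^3}<1.2 .
\end{align*}
Since $0.66^{11}(2.2/0.3)^2<1$, we have $\Delta_n(k)\ne0$.

The remaining cases reduce as follows, with $s=k^2$.
\[
\begin{array}{c|l}
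 n&\Delta_n\bmod 11\\\hline
 2&5s^3+9s^2+2s+3\\
 4&9s^3+9s^2+2\\
 5&2s^3+5s^2+6s+7\\
 9&5s^2+6s+8
\end{array}
\qquad\qquad
\begin{array}{c|l}
 n&\Delta_n\bmod 19\\\hline
 6&s^3+16s^2+14s+14\\
 7&5s^3+11s^2+3s+13\\
 8&17s^3+13s^2+8s+7\\
 \multicolumn{2}{c}{}
\end{array}
\]
None of these polynomials vanishes at a square.
\end{proof}

\subsection{The couplings}
Let $k=1$. Extend the reduction $\nu\mapsto2$ modulo $11$ to a place of $\mathbb Q(\nu,\mu)$. Then $\mu^2=8$, which is not a square modulo $11$, and $\beta=-\mu$. We compute in $\mathbb F_{11}(\mu)$:
\begin{gather*}
 M_1=\begin{pmatrix}4&\mu&0&3\\3&2\mu&\mu&2\\6\mu&2&0&0\\0&0&9&5\mu\end{pmatrix},\qquad
 M_2=\begin{pmatrix}6&\mu&5&3\mu\\3\mu&10&\mu&4\\5\mu&1&0&0\\0&0&0&7\mu\end{pmatrix},\\
 M_3=\begin{pmatrix}8&\mu&10\mu&2\\2&4\mu&\mu&6\\\mu&8&0&0\\0&0&10&6\mu\end{pmatrix},\qquad
 M_4=\begin{pmatrix}10&\mu&10&2\mu\\2\mu&6&\mu&8\\5\mu&1&0&0\\0&0&6&2\mu\end{pmatrix}.
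\end{gather*}
The matrices $M_1,M_2,M_4$ are invertible and $M_3$ has rank three. Normalize the first entries of $v_3$ and $\ell$ to be $1$. All the vectors below are then integral at the place, and they reduce to
\begin{align*}
 v_3&=(1,\ 4\mu,\ 10\mu,\ 9),& \ell&=(1,\ 9,\ 5\mu,\ 8\mu),\\
 v_2&=(10\mu,\ 4+10\mu,\ 8+8\mu,\ 2+6\mu),& v_1&=(1+2\mu,\ 3+10\mu,\ 10+10\mu,\ 5).
\end{align*}
So $(1,1,-\mu,-\mu)v_1=1+8\mu\ne0$. This proves Lemma~\ref{lem:arith}(2).

For \eqref{eq:alpha} we also need
\[
 -\ell\Lambda_4M_4^{-1}=(3+5\mu,\ 4+3\mu,\ 2+3\mu,\ 2+4\mu).
\]
The pair $(g_-,\tilde g_+)$ is $(2\mu,10\mu)$ for $v_3$ and $(10+8\mu,9+4\mu)$ for $v_2$. Formula \eqref{eq:Gamma} then gives
\[
\begin{array}{c|c|c|c}
 (y_1,y_2)&(a^\circ_+,b^\circ_+,a^\circ_-,b^\circ_-)&\Gamma_2v_2&\Gamma_3v_3\\\hline
 (1,0)&(2,\,8\mu,\,6,\,\mu)&(3+2\mu,\ 2+4\mu,\ \mu,\ 9\mu)&(10,\,2\mu,\,7\mu,\,2)\\
 (0,1)&(\mu,\,6,\,8\mu,\,2)&(4+2\mu,\ 8+6\mu,\ 4+8\mu,\ 9+\mu)&(7\mu,\,1,\,2,\,6\mu)
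\end{array}
\]
Hence $\alpha_1=7+8\mu$ and $\alpha_2=5+3\mu$, so $\alpha_1\ne\pm\alpha_2$. The real values are $\alpha_1\approx0.285$ and $\alpha_2\approx-0.319$.

\end{document}
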